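# Optimal Tracking over Arbitrary Networks with One Vector per Broadcast

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diffusion strategies let a network follow a moving target while each node broadcasts one vector per sample. We determine, up to an absolute constant, how accurately this can be done when the target drifts as a random walk. For every connected undirected graph and every pattern of partial linear observations, we construct a linear strategy with the communication cost of diffusion. Its error covariance is within a constant factor of the smallest one attainable with unlimited communication over the same links. The guarantee holds at all nodes and in all directions at once, and the constant does not depend on the graph, the dimension, or the noise and drift levels. We give an explicit formula for the optimal covariance, up to such a constant. The result extends to least-mean-squares data and, with a dependence on the condition number, to strongly convex costs. We also show that the usual diffusion recursions miss the optimum by a polynomial factor on a path, however their weights are chosen.

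## I. Introduction

We study a network whose nodes must keep estimating a vector that changes with time. Each node takes one noisy sample per time step, possibly of only part of the vector, and sends one message to its neighbors. The need to operate continuously in such environments is the reason Chen and Sayed [1] run diffusion with constant step-sizes. Their analysis concerns a fixed minimizer, and they demonstrate tracking by simulation. This leaves two questions. How small can the tracking error be on a given network? Can that error be reached with messages as short as those of diffusion?

Earlier work falls into three groups. The first evaluates particular adaptive rules [2], often under the random-walk model of adaptive filtering [3]. It provides error expressions and stability conditions [4], [5], and shows that a fixed network matches centralized performance as the step-size tends to zero [6]. A drifting target, however, does not allow the step-size to be small.

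The second group concerns distributed Kalman filters and observers. Their errors can be evaluated [7], optimized within a chosen family of recursions [8], and kept bounded under collective observability [9], [10]. Exact fusion is possible on trees [11]. On graphs with cycles, a sample reaches a node along many paths and is counted many times. Weights computed from the joint error covariances [12] reduce this effect, but nodes that exchange only their best estimates can still aggregate information poorly [13], [14].

The third group obtains optimal or nearly optimal rates for decentralized stochastic optimization [15]–[17]. There the objective is fixed, so samples do not lose their value with age. To our knowledge, none of these lines of work gives a strategy with short messages that is provably within a constant factor of the best possible tracking error on general graphs.

This paper gives such a strategy. We associate with each node $k$ an explicit matrix $\Pi_k$, defined in (3), and prove that:

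- no strategy, whatever its message length, has a steady-state error covariance below $\Pi_k/12$ in any direction;
- one linear strategy, broadcasting one vector per node per step, keeps the covariance below $6515\,\Pi_k$ at every node and every time.

Thus the number of hops that information must travel limits tracking, while the restriction to one vector per message costs only a constant. We have not optimized this constant.

When all sensors are isotropic, it is enough to select disjoint balls greedily, as in the Vitali covering lemma and in [18], and to let each ball serve its surroundings. The difficulty is the general case, in which the information matrices do not commute and different directions require balls of different sizes. Our main tool is a covering lemma for this case (Lemma 2). Its proof uses a determinant potential of the kind familiar from online row sampling [19]. The combination step of our strategy is the classical minimum-variance fusion of correlated estimates, as in [12].

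Sec. II states the problem, and Sec. III constructs the strategy. Sec. IV analyzes its mean-square performance and gives the extensions. Sec. V treats examples and compares with classical diffusion. Sec. VI concludes.

**Notation.** We write $|u|$ for the Euclidean norm of a vector and $|B|$ for the size of a set. The matrix $A^\dagger$ is the pseudo-inverse of $A$, and $X\le Y$ means that $Y-X$ is positive semi-definite. We identify a symmetric matrix $\Gamma$ with the form $\Gamma(u)=u^T\Gamma u$. A radius is *dyadic* if it belongs to $\{1,2,4,\dots\}$.

## II. Problem Formulation

The network is a connected undirected graph on $N$ nodes with hop distance $d(k,l)$. Let $B(k,r)=\{l:d(k,l)\le r\}$ and $\mathcal N_k=B(k,1)$. For $i\ge1$, the target $w_i^o\in\mathbb R^M$ and the sample of node $l$ obey

$$w_i^o=w_{i-1}^o+q_i,\qquad y_{l,i}=H_lw_i^o+v_{l,i}.\tag{1}$$

All signals, including $w_0^o$, are zero for $i\le0$. Remark 1 treats an unknown initial position. Put $R_l=H_l^TH_l$.

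**Assumption 1 (Data).** The vectors $q_i\sim\mathcal N(0,Q)$ and $v_{l,i}\sim\mathcal N(0,I)$ are mutually independent, $Q>0$, and $\sum_lR_l>0$. The graph and the matrices $Q$ and $\{H_l\}$ are known to the designer.

The local least-squares costs share the minimizer $w_i^o$, as in [1]. None of them needs to be strongly convex.

At time $i$, node $k$ first forms an estimate $w_{k,i}$ of $w_i^o$. It then observes $y_{k,i}$ and broadcasts a message, which its neighbors can use from time $i+1$ on. A *strategy* is any rule for forming the estimates and messages. Whatever the message length, $w_{k,i}$ can depend only on the samples

$$\{y_{l,i-a}:\ a\ge1,\ l\in B(k,a)\}.\tag{2}$$

We measure performance by $P_{k,i}=\mathbb E\,(w_i^o-w_{k,i})(w_i^o-w_{k,i})^T$. Its trace is the mean-square deviation.

The benchmark is built from the information contained in balls:

$$\boxed{A_k(r)=\sum_{l\in B(k,r)}R_l,\qquad S_k(r)=rA_k(r)\big[I+r^2QA_k(r)\big]^{-1},\qquad \Pi_k=\Big[\sum_{j\ge0}S_k(2^j)\Big]^{-1}}\tag{3}$$

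When $A_k(r)$ is invertible, $S_k(r)^{-1}=rQ+[rA_k(r)]^{-1}$. This is the drift accumulated over $r$ steps plus the noise that remains after averaging over the ball for $r$ steps. Since $0\le S_k(r)\le Q^{-1}/r$, the series converges and $\Pi_k\ge Q/2$.

**Example 1 (Identical sensors).** For $s,t>0$, let

$$\Xi_k(s,t)=\min_{r\in\mathbb N,\ r\ge1}\Big\{sr+\frac{t}{r\,|B(k,r)|}\Big\}.\tag{4}$$

If $Q=sI$ and $R_l=I/t$, then $\frac1{12}\Xi_k I\le\Pi_k\le2\Xi_kI$.

The upper bound follows by rounding the minimizing $r$ up to a dyadic radius. For the lower bound, let $r_*$ be the first dyadic radius with $r^2s|B(k,r)|\ge t$. The terms of the series in (3) with $r\ge r_*$ sum to at most $2/(sr_*)$, and the others to at most $4/(sr_*)$. Finally, $\Xi_k\le2sr_*$. ∎

## III. Adaptive Distributed Solution

Replacing $w^o_i$ by $Q^{-1/2}w^o_i$, we assume $Q=I$ in the construction and its analysis. Define

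$$\nu_{k,r}(u)=\sup\{(z^Tu)^2:z^TA_k(r)z\le1\},\qquad \|u\|_{k,r}^2=r|u|^2+\frac{\nu_{k,r}(u)}{r}.\tag{5}$$

Thus $\nu_{k,r}(u)=u^TA_k(r)^\dagger u$ on the range of $A_k(r)$, and $\nu_{k,r}(u)=\infty$ elsewhere. Both $\sqrt{\nu_{k,r}}$ and $\|\cdot\|_{k,r}$ satisfy the triangle inequality, and $\nu_{k,r}$ is nonincreasing in $r$.

The strategy has two layers. In the first, selected balls estimate selected scalar components of the target without counting any sample twice. In the second, these estimates diffuse through the network. We first allow $19M$ scalars per broadcast, and then reduce this number to $M$.

### A. Scalar Streams

A *stream* $f=(k,r,u)$ consists of a center $k$, a radius $r$, and a direction $u$ in the range of $A_k(r)$. We write $r_f$ and $u_f$ for its radius and direction, and say that it *covers* the nodes of $B(k,r)$. With $b_{l,n}=H_l^Ty_{l,n}$, its value at time $i$ is

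$$s_{f,i}=\frac1r\sum_{a=2r}^{3r-1}t_{f,i-a},\qquad t_{f,n}=\sum_{l\in B(k,r)}u^TA_k(r)^\dagger\, b_{l,n}.\tag{6}$$

To compute it, fix a shortest-path tree of the ball. A node at depth $h$ adds its own term to the partial sums of its children and broadcasts the result at time $n+r-h$. The center knows $t_{f,n}$ at time $n+r$, and the value is relayed to the whole ball by time $n+2r$. Hence every covered node knows $s_{f,i}$ at time $i$, at a cost of two scalars per broadcast.

Let $e_{f,i}=s_{f,i}-u^Tw_i^o$. Since $t_{f,n}$ equals $u^Tw_n^o$ plus noise of variance $\nu_{k,r}(u)$,

$$\mathbb E\,e_{f,i}^2\le3r|u|^2+\nu_{k,r}(u)/r\le3\|u\|_{k,r}^2.\tag{7}$$

The error $e_{f,i}$ is a linear function of the drifts and noises at times after $i-3r$.

For real coefficients $\alpha=(\alpha_f)$, let $V(\alpha)$ be the value of $\mathbb E(\sum_f\alpha_fe_{f,i})^2$ for large $i$, where it no longer depends on $i$. At earlier times some independent terms are absent, so $V(\alpha)$ is an upper bound for all $i$.

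### B. Selection of the Streams

Let $\delta=1/(2^{16}-1)$. Given a current family of streams and a current radius $r$, associate with each node $x$ the quadratic form

$$\Gamma_x(u)=\min_\alpha\Big\{\frac{V(\alpha)}{r}+\frac1\delta\Big|u-\sum_f\alpha_fu_f\Big|^2\Big\},\tag{8}$$

where $f$ runs over the streams that cover $x$. It measures how well $x$ can estimate $u^Tw_i^o$ from these streams if it may leave a small part of $u$ unexplained.

Let $\bar r$ be the first dyadic radius with $\bar r\ge N$ and $\bar r^2\sum_lR_l\ge I$. Start with no streams. For each dyadic $r<\bar r$, in increasing order, apply the following rule for as long as possible:

$$\boxed{\text{If some }k\text{ and }u\text{ satisfy }\ \Gamma_x(u)>\frac{15}{r}\|u\|_{k,r}^2\ \text{ for all }x\in B(k,r),\text{ add the stream }(k,r,u).}\tag{9}$$

Finally, add $M$ *global* streams, with center $1$, radius $\bar r$, and the coordinate vectors as directions. The selection is carried out once, before any data arrive.

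### C. Combination Step

Node $k$ broadcasts its estimate together with its stream traffic, and updates it by

$$\boxed{\begin{array}{c}w_{k,i}=\text{the linear least-mean-squares estimate of }w_i^o\text{ from}\\[2pt] \{w_{l,i-1}:l\in\mathcal N_k\}\ \text{ and }\ \{s_{f,i},\ w_{k,i-3r_f}:f\text{ covers }k\}.\end{array}}\tag{10}$$

This is a diffusion step with matrix-valued weights. Like Kalman gains, the weights vary with time but depend only on the model. Each node stores $O(\bar r)$ past vectors.

## IV. Mean-Square Performance Analysis

We first show that rule (9) places only $O(M)$ streams on any node, and yet serves every node, direction, and radius. We then derive variance relations for (10). These results lead to matching lower and upper bounds in Theorems 1 and 2.

### A. Covering Relations

**Lemma 1 (Properties of the norms).**

(a) If $u=\sum_{l\in B(k,r)}\sum_{a\in\mathcal I}H_l^Tg_{l,a}$, then $\nu_{k,r}(u)\le|\mathcal I|\sum_{l,a}|g_{l,a}|^2$.

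(b) $\Pi_k(u)=\min\sum_{j\ge0}\|u_j\|_{k,2^j}^2$, where the minimum is over all decompositions $u=\sum_ju_j$.

*Proof.* Part (a) is the Cauchy–Schwarz inequality applied to $z^Tu=\sum(H_lz)^Tg_{l,a}$.

For (b), diagonalizing $A_k(r)$ shows that $\|u\|_{k,r}^2=u^TS_k(r)^\dagger u$ on the range of $S_k(r)$. Hence $(z^Tu)^2\le z^T\Pi_k^{-1}z\cdot\sum_j\|u_j\|_{k,2^j}^2$ for every $z$. Taking $z=\Pi_ku$ gives one inequality. The choice $u_j=S_k(2^j)\Pi_ku$ attains equality. ∎

**Lemma 2 (Matrix covering).** The selection terminates, and each node is covered by at most $9M$ streams. Moreover, let $r$ be any dyadic radius and let $\|u\|_{k,r}<\infty$. Then there are a node $x\in B(k,r)$ and coefficients $\alpha$, supported on streams of radius at most $r$ that cover $x$, such that

$$V(\alpha)+\frac r\delta|\eta|^2\le15\|u\|_{k,r}^2,\qquad\text{where }\eta=u-\sum_f\alpha_fu_f.\tag{11}$$

*Proof.* Taking $\alpha=0$ in (8) gives $0\le\Gamma_x\le I/\delta$. Therefore

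$$1\le\det(I+\Gamma_x)\le4^{8M}.$$

The form $\Gamma_x$ cannot increase when a stream is added. It also cannot increase when $r$ is doubled, which allows one potential to account for all radii.

Suppose that (9) adds $(k,r,u)$, and let $x\in B(k,r)$. By (7), the new form satisfies $\Gamma_x'(u)\le3\|u\|_{k,r}^2/r$. With $\theta=r|u|^2/\|u\|_{k,r}^2\le1$, we obtain

$$\frac{u^T(I+\Gamma_x)u}{u^T(I+\Gamma_x')u}\ge\frac{\theta+15}{\theta+3}\ge4.$$

All eigenvalues of $I+\Gamma_x$ relative to $I+\Gamma_x'$ are at least $1$, and one of them is at least $4$. So the determinant falls by a factor of at least $4$. This can happen at most $8M$ times at each node, which proves termination and the count.

For $r<\bar r$, inequality (11) says that rule (9) no longer applies at the end of the pass with radius $r$.

For $r\ge\bar r$, take $x=k$ and combine the global streams with the coordinates of $u$ as coefficients. By linearity, the result is the stream $(1,\bar r,u)$. Thus $\eta=0$ and

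$$V(\alpha)\le6\bar r|u|^2\le6\|u\|_{k,r}^2.\tag{12}$$

∎

The remainder $\eta$ cannot simply be ignored, because it may point in a direction that is very poorly observed. The next lemma shows that it can be passed to a larger radius at a reduced cost.

**Lemma 3 (Bound on the remainder).** In Lemma 2, $\|\eta\|_{k,512r}\le\frac12\|u\|_{k,r}$.

*Proof.* Let $u'=u-\eta$. The streams in the support of $\alpha$ cover $x$ and have radius at most $r$, so their balls lie in $B(k,3r)$.

By (6), the measurement-noise part of $\sum_f\alpha_fe_{f,i}$ has the form $\sum g_{l,a}^Tv_{l,i-a}$, with $l\in B(k,3r)$ and $1\le a<3r$. Its coefficients satisfy $\sum H_l^Tg_{l,a}=u'$. Since noise and drift are independent, $\sum|g_{l,a}|^2\le V(\alpha)$.

Lemma 1(a) and (11) give $\nu_{k,3r}(u')\le45r\|u\|_{k,r}^2$. Also $\nu_{k,r}(u)\le r\|u\|_{k,r}^2$. Hence

$$\nu_{k,512r}(\eta)\le(1+\sqrt{45})^2\,r\|u\|_{k,r}^2\le60r\|u\|_{k,r}^2.$$

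Using (11) once more,

$$\|\eta\|_{k,512r}^2\le\Big(512\cdot15\,\delta+\frac{60}{512}\Big)\|u\|_{k,r}^2\le\frac14\|u\|_{k,r}^2.\qquad∎$$

### B. Variance Relations

For strategy (10), let $p_k(u)=\sup_iP_{k,i}(u)$.

**Lemma 4 (Variance relations).** For all nodes $k,x$ and all vectors $T$,

$$p_k(T)\le6\bar r|T|^2,\qquad p_k(T)\le p_x(T)+d(k,x)|T|^2.\tag{13}$$

If $\alpha$ is supported on streams of radius at most $r$ that cover $x$, and $u'=\sum_f\alpha_fu_f$, then

$$p_x(u'+T)\le p_x(T)+2V(\alpha)+6r|T|^2.\tag{14}$$

*Proof.* The scalar $T^Tw_{k,i}$ is the orthogonal projection of $T^Tw_i^o$ onto the span of the variables in (10). Its error is therefore no larger than that of any other linear combination of these variables.

Using the global streams and (12) gives the first bound in (13). Using $T^Tw_{l,i-1}$ for a neighbor $l$ gives $p_k(T)\le p_l(T)+|T|^2$. The second bound follows along a shortest path.

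For (14), we may assume $\alpha\ne0$. Let $W\le3r$ be three times the largest radius in the support of $\alpha$. Estimate $(u'+T)^Tw_i^o$ by $\sum_f\alpha_fs_{f,i}+T^Tw_{x,i-W}$. The error is

$$T^T(w_{i-W}^o-w_{x,i-W})+\Big[T^T(w_i^o-w_{i-W}^o)-\sum_f\alpha_fe_{f,i}\Big].$$

The first term depends only on times up to $i-W$, and the bracket only on later times. They are therefore independent and have zero mean. The variance of the bracket is at most $2W|T|^2+2V(\alpha)$. ∎

The coefficient of $p_x(T)$ in (13) and (14) is exactly one. For this reason, errors do not grow geometrically with the number of hops or the number of radii.

### C. Steady-State Performance

**Theorem 1 (Tracking limit).** Under Assumption 1, every strategy, linear or not and with messages of any length, satisfies

$$\boxed{\liminf_{i\to\infty}P_{k,i}(u)\ge\tfrac1{12}\,\Pi_k(u)\qquad\text{for all }k\text{ and }u.}$$

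*Proof.* See Appendix A. ∎

**Theorem 2 (Achievability).** Under Assumption 1, strategy (10) broadcasts at most $19M$ scalars per node per step and satisfies $P_{k,i}\le341\,\Pi_k$. There is also a linear strategy that broadcasts $M$ scalars per node per step and satisfies

$$\boxed{P_{k,i}\le C_0\,\Pi_k\quad\text{for all }k\text{ and }i,\qquad C_0=6515.}$$

*Proof.* See Appendix B. ∎

In particular, the second strategy is within a factor $12C_0$ of the steady-state error of the Kalman filter that is given all the samples (2). This holds simultaneously for every node and every quadratic performance measure.

**Remark 1 (Initial position).** Suppose that $w_0^o$ is an unknown zero-mean Gaussian vector, independent of the drifts and noises. Theorem 1 still holds, since revealing $w_0^o$ can only help. The errors $e_{f,i}$ do not depend on $w_0^o$ for large $i$. Hence the proof of Theorem 2 applies with $\limsup_i$ in place of $\sup_i$.

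**Remark 2 (Efficient design).** The test in (9) is a nonconvex problem. The multiplicative-weights method [20] replaces it by an eigenvalue problem.

Let $n_x$ be the current number of streams covering $x$, and put $\omega_x=(1+4\delta)^{n_x}\det(I+\Gamma_x)$. Add $(k,r,u)$ whenever the $\omega$-weighted mean of $\gamma_x=r\Gamma_x(u)/\|u\|_{k,r}^2$ over $B(k,r)$ exceeds $15$. When no such $k$ and $u$ remain, (11) holds.

Since $\gamma_x\le1/\delta$, nodes carrying at least a fraction $8\delta$ of the weight of the ball have $\gamma_x\ge7$ when a stream is added. Their determinants are at least halved. The weight of the ball is thus multiplied by at most $(1+4\delta)(1-4\delta)<1$. It follows that $(1+4\delta)^{n_x}\le N4^{8M}$, so $n_x=O(M+\log N)$. For $M\ge\log N$, this design yields Theorem 2 with other absolute constants.

### D. Random Regressors

The standard data model for diffusion [1], [2] replaces the samples in (1) by

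$$d_l(i)=h_{l,i}w_i^o+z_l(i).\tag{15}$$

The row vectors $h_{l,i}$ are zero-mean Gaussian with covariance $R_{h,l}$ and are observed by node $l$. The noises are $z_l(i)\sim\mathcal N(0,\sigma_l^2)$ with $\sigma_l>0$. All regressors, noises, and drifts are independent. Define $\Pi_k$ by (3) with $R_l=R_{h,l}/\sigma_l^2$, where again $\sum_lR_l>0$.

**Theorem 3 (Least-mean-squares data).** Theorem 1 holds for model (15). With $\zeta=\max_l\operatorname{Tr}(R_l\Pi_l)$, there is a strategy that broadcasts $M$ scalars per node per step and satisfies

$$P_{k,i}\le2C_0(1+2C_0\zeta)\,\Pi_k\qquad\text{for all }k\text{ and }i.$$

*Proof.* See Appendix C. ∎

Suppose that some strategy keeps the steady-state excess mean-square error of each node below its noise variance, as is usual in adaptive filtering. Then $\zeta\le12$ by the lower bound, and the factor in Theorem 3 is again an absolute constant.

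### E. Strongly Convex Costs

Now let node $l$ have the cost $J_l(w-w_i^o)$ at time $i$, with $w_i^o$ as in (1). The following conditions are of the type used in [1].

**Assumption 2 (Costs and gradient noise).** Each $J_l$ is twice continuously differentiable, is minimized at $0$, and satisfies $\lambda I\le\nabla^2J_l\le\kappa\lambda I$ with $\lambda>0$. At each time, a node may evaluate one noisy gradient at a point $w$ of its choice. The noise is a function of $w-w_i^o$ and of fresh randomness that is independent across nodes and times. It has mean zero and second moment at most $\kappa^2\lambda^2|w-w_i^o|^2+\sigma^2$.

**Theorem 4 (General costs).** Let $\Xi_k=\Xi_k(\operatorname{Tr}Q,\sigma^2/\lambda^2)$, as in (4). Under Assumption 2, a strategy that broadcasts $M$ scalars per node per step achieves $\operatorname{Tr}P_{k,i}\le C\kappa^4\,\Xi_k$ for all $k$ and $i$, where $C$ is absolute. Conversely, there is an instance with the same graph and the same values of $\operatorname{Tr}Q$, $\sigma$, and $\lambda$ on which every strategy has $\liminf_i\operatorname{Tr}P_{k,i}\ge\Xi_k/144$ at every node.

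*Proof.* See Appendix D. ∎

## V. Applications

We take $M=1$ and identical sensors $y_{l,i}=w_i^o+v_{l,i}$, with noise variance $t$ and drift variance $s$.

### A. Effect of the Topology

By Example 1 and Theorems 1 and 2, the optimal error at node $k$ is of order $\Xi_k(s,t)$. It depends on the graph only through the volumes $|B(k,r)|$.

For instance, on a grid of fixed dimension $D$, the optimal error is of order $s(t/s)^{1/(D+2)}$ when $1\le t/s\le N^{1+2/D}$. For slower drift it is of order $\sqrt{st/N}$, the error of a fusion center with immediate access to all samples.

On a general graph with $t\ge sN$, node $k$ matches the fusion center up to a constant exactly when a ball of radius $O(\sqrt{t/(sN)})$ around it contains a constant fraction of the nodes. The spectral gap plays no role.

### B. Comparison with Classical Diffusion

Without gradient exchange, the adapt-then-combine (ATC) and combine-then-adapt (CTA) strategies of [1] read

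$$\text{ATC:}\quad w_{k,i+1}=\sum_{l\in\mathcal N_k}a_{l,k}\big[(1-\mu_l)w_{l,i}+\mu_ly_{l,i}\big],$$

$$\text{CTA:}\quad w_{k,i+1}=(1-\mu_k)\sum_{l\in\mathcal N_k}a_{l,k}w_{l,i}+\mu_ky_{k,i}.$$

Here $a_{l,k}\ge0$, $\sum_la_{l,k}=1$, and $0\le\mu_k\le1$.

**Theorem 5 (Suboptimality of classical diffusion).** On a path of $N\ge2$ nodes with $s=1$ and $t=N^3$, we have $\Pi_k\le3N$ at every node. For every choice of $\{a_{l,k}\}$ and $\{\mu_k\}$, each of ATC and CTA has a node whose steady-state error is at least $cN^{6/5}(\ln N)^{-1/5}$, where $c>0$ is absolute.

*Proof.* See Appendix E. ∎

The weights need not be doubly stochastic, and the step-sizes may differ across nodes. Thus no tuning of these recursions attains the guarantee of Theorem 2, although their communication cost is the same.

## VI. Conclusion

We characterized, up to an absolute constant, the smallest error covariance with which each node of a network can track a random walk. One linear strategy attains it at all nodes with one vector per broadcast. The strategy adds to diffusion a family of scalar streams whose load on each node is bounded by a determinant argument.

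The constants are large, the design uses knowledge of the model, and the proof relies on fixed, symmetric links. We do not know the best constant, or whether a similar guarantee holds for general state dynamics or with a fully distributed design.

## Appendix A: Proof of Theorem 1

Fix $k$, $u$, and $i$. By Gaussianity, the best estimate of $u^Tw_i^o$ from the samples (2) is linear. Write it as

$$\sum_{a=1}^{i-1}\sum_{l\in B(k,a)}g_{l,a}^Ty_{l,i-a}.$$

Put $\rho_a=u-\sum_{b<a}\sum_lH_l^Tg_{l,b}$. The coefficient of $q_{i-a+1}$ in the error is $\rho_a$, so the mean-square error is

$$m_i=\sum_{a=1}^i|\rho_a|^2+\sum_{l,a}|g_{l,a}|^2.\tag{16}$$

Let $J$ be the largest integer with $2^{J+1}-1\le i$. For $0\le j\le J$, let $D_j$ be the sum of $|\rho_a|^2$ over $2^j\le a<2^{j+1}$. Choose $a_j$ in this range with $2^j|\rho_{a_j}|^2\le D_j$. Note that $a_0=1$ and $\rho_1=u$.

For $j<J$, put $u_j=\rho_{a_j}-\rho_{a_{j+1}}$ and $r=2^{j+2}$. The vector $u_j$ is a sum of terms $H_l^Tg_{l,a}$ with $a_j\le a<a_{j+1}<r$ and $l\in B(k,r)$. By Lemma 1(a),

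$$\|u_j\|_{k,r}^2\le8D_j+4D_{j+1}+\sum_{a_j\le a<a_{j+1}}\sum_l|g_{l,a}|^2.$$

Summing over $j$ and using Lemma 1(b) gives $\Pi_k(u-\rho_{a_J})\le12m_i$.

Also $|\rho_{a_J}|^2\le2^{-J}m_i$, which tends to zero along any subsequence on which $m_i$ is bounded. Hence $\Pi_k(u)\le12\liminf_im_i$. ∎

## Appendix B: Proof of Theorem 2

The message length follows from Lemma 2: each broadcast carries two scalars for each of at most $9M$ streams, and one estimate.

Fix $k$ and $u$. Write $\Pi=\Pi_k(u)$ and $\|\cdot\|_j=\|\cdot\|_{k,2^j}$. By Lemma 1(b), we can write $u=\sum_ju_j$ with $\sum_j\|u_j\|_j^2=\Pi$.

*Step 1: decomposition into stream directions.* Put $\eta_j=0$ for $j<0$. For $j=0,1,\dots$, apply Lemma 2 at radius $2^j$ to the vector

$$d_j=u_j+\eta_{j-9}.$$

This produces a node $x_j\in B(k,2^j)$, coefficients $\alpha_j$, and a remainder $\eta_j$. Put $u_j'=d_j-\eta_j$.

Lemma 3 gives $\|d_j\|_j\le\|u_j\|_j+\frac12\|d_{j-9}\|_{j-9}$, where the last term is absent for $j<9$. The triangle inequality in $\ell_2$, applied to finite initial segments, yields $\sum_j\|d_j\|_j^2\le4\Pi$.

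By (11), $V(\alpha_j)\le15\|d_j\|_j^2$ and

$$2^{j/2}|u_j'|\le(1+\sqrt{15\delta})\|d_j\|_j\le1.02\,\|d_j\|_j.$$

The series $\sum u_j'$ and $\sum\eta_j$ converge absolutely. The remainders cancel, so $\sum_ju_j'=u$.

*Step 2: tails.* Let $T_j=\sum_{m\ge j}u_m'$. Then

$$2^{j/2}|T_j|\le\sum_{m\ge j}2^{-(m-j)/2}\cdot2^{m/2}|u_m'|.$$

Young's convolution inequality gives

$$\sum_j2^j|T_j|^2\le(1-2^{-1/2})^{-2}(1.02)^2\cdot4\Pi\le49\,\Pi.$$

*Step 3: telescoping.* Use (13) to pass from $k$ to $x_j$, then (14) at $x_j$, and then (13) to return to $k$. This gives

$$p_k(T_j)\le p_k(T_{j+1})+2V(\alpha_j)+2^j|T_j|^2+7\cdot2^j|T_{j+1}|^2.$$

We have $T_0=u$, and $p_k(T_j)\to0$ by the first bound in (13). Summing over $j$,

$$p_k(u)\le2\cdot15\cdot4\,\Pi+\big(1+\tfrac72\big)\cdot49\,\Pi\le341\,\Pi.$$

*Step 4: one vector per broadcast.* Apply the strategy to the model sampled at times $0,19,38,\dots$, whose drift covariance is $19Q$. Spread each broadcast over $19$ steps, and hold each estimate until the next update.

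Replacing $Q$ by $19Q$ multiplies $\Pi_k$ by at most $19$, by (3). Holding an estimate adds at most $18Q\le36\,\Pi_k$ to its error covariance. Finally, $341\cdot19+36=6515$. ∎

## Appendix C: Proof of Theorem 3

*Lower bound.* Reveal all regressors to the estimator. The best estimate is then linear in the $d_l(i-a)$, with scalar weights $g_{l,a}$ that depend on the regressors. Formula (16) holds in expectation, with $h_{l,i-a}$ in place of $H_l$ and noise terms $\sigma_l^2g_{l,a}^2$.

By Cauchy–Schwarz, $\mathbb E[h_{l,i-a}^Tg_{l,a}]=R_l^{1/2}\bar g_{l,a}$ for some $\bar g_{l,a}$ with $|\bar g_{l,a}|^2\le\sigma_l^2\,\mathbb Eg_{l,a}^2$. Also $|\mathbb E\rho_a|^2\le\mathbb E|\rho_a|^2$. Thus the weights $\bar g_{l,a}$ achieve no larger an error in model (1) with $H_l=R_l^{1/2}$, and Theorem 1 applies.

*Upper bound.* Let $\beta$ be the smallest power of two with $\beta\ge1+2C_0\zeta$. Design the strategy of Theorem 2 for the information matrices $R_l/\beta^2$, and denote the corresponding matrix (3) by $\Pi_k'$.

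The map $A\mapsto A(I+r^2A)^{-1}$ is monotone, and $A_k(\beta r)\ge A_k(r)$. Hence the term of radius $\beta r$ in the new series is at least $S_k(r)/\beta$. It follows that $\Pi_k'\le\beta\Pi_k$.

The strategy uses the data only through the vectors $b_{l,i}$ in (6). Replace each of them by $\beta^{-2}$ times

$$R_lw_{l,i}+\sigma_l^{-2}h_{l,i}^T\big[d_l(i)-h_{l,i}w_{l,i}\big]=R_lw_i^o+n_{l,i}.$$

With $\tilde w=w_i^o-w_{l,i}$, the noise in this expression is

$$n_{l,i}=\sigma_l^{-2}\big[(h_{l,i}^Th_{l,i}-R_{h,l})\tilde w+h_{l,i}^Tz_l(i)\big].$$

It has zero mean given the drifts, the earlier data, and the current data of the other nodes. So these noises are uncorrelated with one another and with the drifts. The Gaussian fourth-moment formula gives

$$\mathbb E[n_{l,i}n_{l,i}^T\mid\tilde w]=R_l+(\tilde w^TR_l\tilde w)R_l+R_l\tilde w\tilde w^TR_l\le(1+2\tilde w^TR_l\tilde w)R_l.$$

We prove $P_{k,i}\le C_0\beta\Pi_k$ by induction on $i$. If this holds at all earlier times, every earlier noise has covariance at most $(1+2C_0\beta\zeta)R_l\le\beta^2R_l$. After scaling by $\beta^{-2}$, this is at most the covariance assumed in the design.

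The error at time $i$ is a fixed linear function of the drifts and the earlier noises. Its covariance is therefore at most the design value, which is at most $C_0\Pi_k'\le C_0\beta\Pi_k$. Finally, $\beta\le2(1+2C_0\zeta)$. ∎

## Appendix D: Proof of Theorem 4

For the converse, take $J_l(w)=\lambda|w|^2/2$, gradient noise $\mathcal N(0,\sigma^2I/M)$, and $Q$ a multiple of $I$. A gradient is then equivalent to a sample in (1) with $R_l=(M\lambda^2/\sigma^2)I$. Apply Theorem 1 and Example 1.

For achievability, put $s=\operatorname{Tr}Q$ and let $r_k$ attain the minimum in (4), so that $r_k\le\Xi_k/s$. Scan the nodes in order of increasing $\Xi_k$. Select $k$ as a center if $B(k,r_k)$ is disjoint from the balls already selected. Every node $k$ then has a center $c$ with $\Xi_c\le\Xi_k$ and $d(k,c)\le r_k+r_c\le2\Xi_k/s$.

A center $c$ with radius $r=r_c$ works in cycles of $3r$ steps. It sends its iterate $x_n$ to its ball, each member evaluates $r$ gradients at $x_n$, and their sum is collected along a tree. With $\hat g_n$ the average of these $m=r|B(c,r)|$ gradients, it sets

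$$x_{n+1}=x_n-\frac\theta\lambda\,\hat g_n,\qquad\theta=\frac1{4\kappa^2},\qquad x_0=0.$$

Let $e_n=w_{3rn}^o-x_n$. Each exact gradient has the form $-G(e_n+\Delta)$, where $\lambda I\le G\le\kappa\lambda I$. Here $\Delta$ is the drift since the start of the cycle, which is independent of $e_n$ and satisfies $\mathbb E|\Delta|^2\le3rs$.

Hence $e_{n+1}$ is the sum of three terms:

- a vector of norm at most $(1-\theta)|e_n|$;
- a drift term with second moment at most $12rs$;
- a noise term, uncorrelated with the other two, with second moment at most $\theta^2[\kappa^2(\mathbb E|e_n|^2+3rs)+\sigma^2/\lambda^2]/m$.

Applying $|a+b|^2\le|a|^2/(1-\theta)+|b|^2/\theta$ to the first two terms gives

$$\mathbb E|e_{n+1}|^2\le\Big(1-\frac{3\theta}4\Big)\mathbb E|e_n|^2+\frac{13rs}\theta+\frac{\theta^2\sigma^2}{\lambda^2m}.$$

Therefore $\mathbb E|e_n|^2=O(\kappa^4\Xi_c)$ for all $n$.

Assign each node $k$ to the center that minimizes $\Xi_c+s\,d(k,c)$, breaking ties by index. This minimum is at most $3\Xi_k$. All nodes on a shortest path from $k$ to its center have the same center, so each node needs to relay the latest iterate of only one center. The iterate held by $k$ is at most $d(k,c)+3r_c$ steps old, and its error is thus $O(\kappa^4\Xi_k)$.

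The scheme uses three vectors per broadcast. Slowing it by a factor of three, as in Appendix B, completes the proof. ∎

## Appendix E: Proof of Theorem 5

For the dyadic $r\in[N,2N)$, we have $\Pi_k\le1/S_k(r)=r+N^2/r\le3N$.

Consider the Markov chain with transitions $p(k,l)=a_{l,k}$. On a closed communicating class it is an irreducible birth–death chain, so it is reversible with respect to some distribution $\pi$. The Carne–Varopoulos inequality [21] states that a reversible chain satisfies

$$p^n(k,l)\le2\sqrt{\pi_l/\pi_k}\;e^{-d(k,l)^2/(2n)}.$$

Choose $k$ to maximize $\pi$ on the class, so that the square root is at most one.

Let $g_{l,a}$ be the weight of $y_{l,i-a}$ in $w_{k,i}$. These weights are nonnegative, do not depend on $i$, and sum to at most one. They are bounded by $p^a(k,l)$ for ATC and by $p^{a-1}(k,l)$ for CTA. As in (16), the steady-state error is

$$m=\sum_{a\ge1}\rho_a^2+N^3\sum_{l,a}g_{l,a}^2,\qquad\rho_a=1-\sum_{b<a}\sum_lg_{l,b}.$$

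We have $m\ge1$, and we may assume $m\le N^2$. Let $\tau=\lceil4m\rceil\le5m$. Since $\rho_a$ is nonnegative and nonincreasing, $\rho_\tau\le1/2$. So the samples of age below $\tau$ carry weight at least $1/2$.

Let $h=\sqrt{2\tau\ln(40N^3)}$. Among these samples, those at distance greater than $h$ from $k$ carry weight at most $2\tau Ne^{-h^2/(2\tau)}\le1/4$. Hence at most $3\tau h$ samples carry weight at least $1/4$, and Cauchy–Schwarz gives

$$m\ge\frac{N^3}{48\,\tau h}.$$

Since $\tau\le5m$, this yields $m^{5/2}\ge c'N^3/\sqrt{\ln N}$ for an absolute $c'>0$. ∎
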